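\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[An elementary approach to the monodromy of $G_{31}$]
{An elementary approach to the Milnor monodromy of the reflection arrangement of type $G_{31}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the Mayer--Vietoris sequence and a linear projection, we give a short proof of a theorem of A. Dimca and G. Sticlaru: the monodromy acts trivially on $H^1(F,\C)$, where $F$ is the Milnor fiber of the reflection arrangement of type $G_{31}$. One argument excludes all the eigenvalues different from $1$, and the only computation is to set $x=0$ in the equation of the arrangement.
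\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of $d$ hyperplanes in $\C^n$, with reduced equation $f=0$. Its Milnor fiber is the affine hypersurface $F:f=1$. Multiplication by $\exp(2\pi i/d)$ is an automorphism $h$ of $F$, which induces the monodromy operator
$$h^1:H^1(F,\C)\to H^1(F,\C).$$
We refer to \cite{CS, OT} for background. For the arrangements of complex reflection groups, the eigenvalues of $h^1$ of prime power order were studied by M\u acinic, Papadima and Popescu \cite{MPP}. Dimca \cite{D} then found $h^1$ for every irreducible group except the Shephard--Todd group $G_{31}$.

The arrangement $\A(G_{31})$ has $60$ hyperplanes in $\C^4$. Its defining polynomial, taken from \cite{DSt} with the factors regrouped, is
\begin{equation}
\label{eqf}
f=xyzt(x^4-y^4)(x^4-z^4)(x^4-t^4)(y^4-z^4)(y^4-t^4)(z^4-t^4)
\prod_{\epsilon,\delta=\pm1}Q_{\epsilon,\delta},
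\end{equation}
where
$$Q_{\epsilon,\delta}=\big((x+\epsilon y)^4-(z+\delta t)^4\big)
\big((x+\epsilon z)^2+(y+\delta t)^2\big)
\big((x+\epsilon t)^2+(y+\delta z)^2\big).$$
This note gives a new proof of the following theorem of Dimca and Sticlaru \cite{DSt}.

\begin{thm}
\label{thmmain}
Let $F$ be the Milnor fiber of $\A(G_{31})$. Then $h^1$ is the identity of $H^1(F,\C)$, and $b_1(F)=59$.
\end{thm}

The earlier proofs known to us proceed according to the order of a possible eigenvalue $\lambda\ne1$, which is first shown to be $2$, $3$ or $6$. In \cite{DSt} the orders $2$ and $3$ are handled by \cite{MPP}, and the order $6$ by mixed Hodge theory and a large computer calculation. The proof by Bailet, Dimca and Yoshinaga \cite{BDY} uses perverse sheaves, and also a computer. M. Saito excluded the order $6$ by hand, first by means of Aomoto complexes \cite{Sa1}, and then by means of vanishing cycles and the points of multiplicity $15$, see \cite[Corollary 2.4]{Sa2}. Recently Xie, Yu and Zheng \cite{XYZ} deduced a general vanishing criterion from the Hodge index theorem on a compactification of the Milnor fiber. For $G_{31}$ their numerical condition holds for the order $6$ and fails for the order $3$. For the latter, one appeals to the modular bound of Papadima and Suciu \cite{PS} and to the Aomoto complex over $\mathbb F_3$, as in \cite{MPP}.

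The proof below uses none of these results, and the order of $\lambda$ plays no role in it. We fix one twisted cohomology class and one hyperplane $H$, and look at the points of $H$ near which this class vanishes.

In the second section we show that such local vanishing propagates, see Theorem \ref{thmprop}. Working along a single hyperplane is an idea of Libgober \cite{L} and of Cohen, Dimca and Orlik \cite{CDO}. The results closest to Theorem \ref{thmprop} concern line arrangements having a line with only one resonant point. They are due to Yoshinaga \cite[Theorem 3.11]{Y} in the real case and to Xie \cite[Theorem 1.5]{X} in the complex case. A projection from a point of one of the lines is used in \cite{Sa3}, and information is passed from flats of codimension three to flats of codimension two in \cite{Sa2}. What we add is a statement about a single class, rather than about the whole local cohomology groups. Its conclusion has the same form as its hypothesis, so it can be iterated.

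In the third section we restrict $\A(G_{31})$ to the hyperplane $x=0$, and in the fourth section we obtain Theorem \ref{thmmain} by this iteration.

\section{A local criterion for the Milnor monodromy}

Let $\A:f=0$ be a central arrangement of $d\geq1$ hyperplanes in $\C^n$, with complement $M$. Fix $\lambda\in\C^*$ with $\lambda\ne1$. Let $\LL$ be the rank one local system on $M$ whose character $\chi:\pi_1(M)\to\C^*$ sends every meridian of every hyperplane to $\lambda$. The link with the Milnor fiber is standard.

\begin{lem}
\label{lemF}
If $H^1(M,\LL)=0$ for every $\lambda\ne1$, then $h^1$ is the identity and $b_1(F)=d-1$.
\end{lem}
\proof
The map $F\to U=M/\C^*$ is a cyclic covering with deck group generated by $h$. Hence the eigenspaces of $h^1$ are the groups $H^1(U,\LL_\lambda)$ for $\lambda^d=1$, where $\LL_\lambda$ has monodromy $\lambda$ about every hyperplane, see \cite{CS}. The invariant part is $H^1(U,\C)$, of dimension $d-1$. For $\lambda\ne 1$ the pull-back of $\LL_\lambda$ to $M\cong U\times\C^*$ is $\LL$, so $H^1(U,\LL_\lambda)$ injects into $H^1(M,\LL)$.
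\endproof

If $W\subset M$ is a connected submanifold and $\Gamma=\pi_1(W)$, then $H^1(W,\LL)$ is the group cohomology $H^1(\Gamma,\chi)$. This is the space of maps $c:\Gamma\to\C$ satisfying
$$c(\alpha\beta)=c(\alpha)+\chi(\alpha)c(\beta),$$
modulo the multiples of $\chi-1$. We need the following familiar case of the inflation-restriction sequence.

\begin{lem}
\label{lemK}
Let $\chi:\Gamma\to\C^*$ be a character of a group $\Gamma$, and let $\gamma\in\Gamma$ satisfy $\chi(\gamma)\ne1$.
\begin{enumerate}
\item If $K$ is a normal subgroup containing $\gamma$, then the restriction $H^1(\Gamma,\chi)\to H^1(K,\chi)$ is injective.
\item If $\gamma$ is central, then $H^1(\Gamma,\chi)=0$.
\end{enumerate}
\end{lem}
\proof
A class in the kernel is represented by a cocycle $c$ which is zero on $K$. For any $\alpha\in\Gamma$ one has
$$\chi(\gamma)c(\alpha)=c(\gamma\alpha)=c(\alpha\cdot\alpha^{-1}\gamma\alpha)=c(\alpha),$$
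so $c=0$. For (2) take $K=\langle\gamma\rangle$. A cocycle on $K$ is determined by its value at $\gamma$, and hence is a multiple of $\chi-1$.
\endproof

From now on we fix a class $\xi\in H^1(M,\LL)$. We say that $\xi$ \emph{vanishes near} a point $p\in\C^n$ if its restriction to $B\cap M$ is zero for some open neighborhood $B$ of $p$. This is an open condition on $p$.

Let $\A_p$ be the arrangement of the hyperplanes of $\A$ through $p$, with complement $M_p$ and local system $\LL_p$, defined using the same $\lambda$. Call an open ball $B$ centered at $p$ \emph{small} if it meets only the hyperplanes of $\A_p$. Then $\LL$ and $\LL_p$ are isomorphic on $B\cap M=B\cap M_p$. Moreover, the inclusion of this set in $M_p$ is a homotopy equivalence, since $M_p$ is a cone with vertex $p$. Thus the restriction of $\xi$ to $B\cap M$ extends to a unique class $\xi_p\in H^1(M_p,\LL_p)$, and $\xi$ vanishes near $p$ if and only if $\xi_p=0$. Note that $\xi_0=\xi$.

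Now fix a hyperplane $H\in\A$ and consider the restricted arrangement
$$\A^H=\{H\cap H' \ : \ H'\in\A,\ H'\ne H\}.$$
For $X\in\A^H$, let $X^\circ$ be the set of points of $X$ lying on no other member of $\A^H$. It is connected and dense in $X$, and $M_p$ is the same for all $p\in X^\circ$. So if $B'\subset B$ are small balls centered at two points of $X^\circ$, the inclusion $B'\cap M\subset B\cap M$ is a homotopy equivalence. It follows that $\xi$ vanishes either near all the points of $X^\circ$ or near none of them. In the first case we say that $X$ is \emph{good} for $\xi$. We record two facts.

\begin{itemize}
\item[(a)] If $\xi$ vanishes near some point of $X$, then $X$ is good. Indeed, $X^\circ$ is dense in $X$.
\item[(b)] If $X$ lies in exactly two hyperplanes of $\A$, then $X$ is good. Indeed, for $p\in X^\circ$ one has $\pi_1(M_p)=\Z^2$, and Lemma \ref{lemK} (2) applies.
\end{itemize}

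\begin{thm}
\label{thmprop}
Let $p\in H$ be a point lying on at least two members of $\A^H$. Assume that all the members of $\A^H$ through $p$, except possibly one, are good for $\xi$. Then $\xi$ vanishes near $p$. In particular, all of them are good.
\end{thm}
\proof
By (a), a member through $p$ which is good for $\xi$ is also good for $\xi_p$. So we may replace $(\A,\xi)$ by $(\A_p,\xi_p)$. Then $\A^H=\{X_0,X_1,\dots,X_r\}$, where $r\geq1$ and $X_1,\dots,X_r$ are good, and we have to show that $\xi=0$.

Choose a vector $v\in X_0$ outside $X_1\cup\dots\cup X_r$. Choose $u\in H$ outside $X_0$ and outside the proper subspaces $(X_j\cap X_k)+\C v$ of $H$, for $1\leq j<k\leq r$. The affine line $\ell=u+\C v\subset H$ misses $X_0$, and for $j\geq1$ it meets $X_j$ at a single point $p_j$, which lies in $X_j^\circ$.

Take affine coordinates $(w,s)\in\C^{n-1}\times\C$ in which $\ell$ is given by $w=0$, and write $p_j=(0,s_j)$ and $H=E\times\C$. The hyperplanes of $\A$ containing $X_0$ are vertical, i.e. unions of lines $\{w\}\times\C$, and $H$ is the only one of them which meets $\ell$. Each of the remaining hyperplanes cuts $H$ along some $X_j$ with $j\geq1$, so it is the graph $s=\phi(w)$ of an affine function with $\phi(0)=s_j$.

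\medskip

\noindent\emph{Step 1: $\xi$ is zero on a tube around $\ell$.}
Since $\xi$ vanishes near each $p_j$, there are disjoint open discs $D_j$ centered at the points $s_j$, and an open ball $B$ centered at $0\in\C^{n-1}$, such that $\xi$ is zero on
$$T_j=(B\times D_j)\cap M \quad\text{for } j=1,\dots,r.$$
Let $D'_j\subset D_j$ be the concentric closed disc of half the radius. Shrink $B$ so that $H$ is the only vertical hyperplane of $\A$ meeting $B\times\C$, and each function $\phi$ maps $B$ into one of the discs $D'_j$. Then $T=(B\times\C)\cap M$ is the union of the disjoint open sets $T_1,\dots,T_r$ and of the open set
$$T_0=(B\setminus E)\times\big(\C\setminus(D'_1\cup\dots\cup D'_r)\big).$$
The group $\pi_1(B\setminus E)=\Z$ is generated by a meridian of $H$. This meridian is central in $\pi_1(T_0)$, so $H^1(T_0,\LL)=0$ by Lemma \ref{lemK} (2). For $j\geq 1$, the set $T_0\cap T_j=(B\setminus E)\times(D_j\setminus D'_j)$ is connected and contains a meridian of $H$, so $H^0(T_0\cap T_j,\LL)=0$. The Mayer--Vietoris sequence
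$$\bigoplus_{j=1}^rH^0(T_0\cap T_j,\LL)\to H^1(T,\LL)\to\bigoplus_{j=0}^rH^1(T_j,\LL)$$
now shows that $\xi$ is zero on $T$.

\medskip

\noindent\emph{Step 2: $\xi$ is zero on $M$.}
Let $\Omega\subset\C^{n-1}$ be the set of points $w$ such that $\{w\}\times\C$ lies in no hyperplane of $\A$ and the values $\phi(w)$ are pairwise distinct. It is Zariski open and nonempty. The set $M'=(\Omega\times\C)\cap M$ is the complement in $\Omega\times\C$ of finitely many disjoint graphs, so the projection $M'\to\Omega$ is a locally trivial fibration. Let $\Phi$ be its fiber over a point of $B\cap\Omega$, and let $K$ be the image of $\pi_1(\Phi)$ in $\pi_1(M)$.

The image of $\pi_1(\Phi)$ in $\pi_1(M')$ is the kernel of $\pi_1(M')\to\pi_1(\Omega)$. The map $\pi_1(M')\to\pi_1(M)$ is onto, since $M'$ is Zariski open in $M$. Hence $K$ is normal in $\pi_1(M)$. It contains a meridian, because $r\geq1$. Finally $\Phi\subset T$, so $\xi$ restricts to zero on $K$ by Step 1. Lemma \ref{lemK} (1) gives $\xi=0$. The last claim of the theorem follows from (a).
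\endproof

\section{On the restriction of $\A(G_{31})$ to a hyperplane}

From now on $\A=\A(G_{31})$, and $H$ is the hyperplane $x=0$, with coordinates $y,z,t$. We set $\mu_4=\{\pm1,\pm i\}$.

\begin{prop}
\label{propH}
The arrangement $\A^H$ consists of the following planes.
\begin{itemize}
\item[(I)] The $12$ planes $y=az$, $y=at$ and $z=at$, for $a\in\mu_4$.
\item[(II)] The $16$ planes $y+az+bt=0$, for $a,b\in\mu_4$.
\item[(III)] The $3$ planes $y=0$, $z=0$ and $t=0$.
\end{itemize}
Each plane of type {\rm (I)} lies in exactly two hyperplanes of $\A$.
\end{prop}
\proof
For $x=0$ the polynomial $Q_{\epsilon,\delta}$ does not depend on $\epsilon$, and equals
$$\big(y^4-(z+\delta t)^4\big)\big(z^2+(y+\delta t)^2\big)\big(t^2+(y+\delta z)^2\big).$$
As $\delta$ takes the values $\pm1$, these three factors split into the forms $y+az+bt$ with $a,b\in\mu_4$ and, respectively, $b=\pm a$, $(a,b)=(\pm i,\pm1)$ and $(a,b)=(\pm1,\pm i)$, the signs being independent. Every pair $(a,b)$ occurs once. So \eqref{eqf} gives
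$$(f/x)|_{x=0}=-(yzt)^5(y^4-z^4)(y^4-t^4)(z^4-t^4)\prod_{a,b\in\mu_4}(y+az+bt)^2.$$
A linear factor with exponent $m$ in this product defines a member of $\A^H$ lying in exactly $m+1$ hyperplanes of $\A$.
\endproof

\section{The proof of Theorem \ref{thmmain}}

Let $\lambda\ne1$ and $\xi\in H^1(M,\LL)$. By Lemma \ref{lemF}, it is enough to show that $\xi=0$. We go through the list in Proposition \ref{propH}, writing the points of $H$ as $(y,z,t)$.

\medskip

\noindent\emph{Type} (I). These planes are good for $\xi$ by fact (b).

\medskip

\noindent\emph{Type} (II). The plane $X:y+az+bt=0$ contains the point
$$p=(1,\ a^{-1},\ -2b^{-1}).$$
This point lies on the plane $y=az$ of type (I), and on no plane of type (III). If it lies on the plane $y+a'z+b't=0$ of type (II), then $1+a'/a=2b'/b$. Taking absolute values gives $a'=a$, and then $b'=b$. So all the planes through $p$ other than $X$ are of type (I), and $X$ is good by Theorem \ref{thmprop}.

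\medskip

\noindent\emph{Type} (III). The plane $y=0$ contains the point $(0,1,1)$. This point lies on the plane $z=t$, and on no other plane of type (III). As the planes of types (I) and (II) are good, so is $y=0$, by Theorem \ref{thmprop}. For $z=0$ and $t=0$ use the points $(1,0,1)$ and $(1,1,0)$.

\medskip

Thus every member of $\A^H$ is good. Theorem \ref{thmprop}, applied at the origin, gives $\xi=\xi_0=0$. \qed

\begin{rk}
(i) It is essential here to follow a single class, since the local groups $H^1(M_p,\LL_p)$ need not vanish. At the points $p$ used for type (III), the arrangement $\A_p$ is, up to a trivial factor, the full monomial arrangement $\A(4,1,3)$. By \cite{MPP}, it has $H^1(M_p,\LL_p)\ne0$ when $\lambda$ has order $3$. The proof shows that these nonzero local classes do not extend to $M$.

\noindent (ii) The proof that $H^1(M,\LL)=0$ uses only the intersection lattice of $\A(G_{31})$. It remains valid for coefficients in any field $k$ and for any $\lambda\in k^*$ with $\lambda\ne1$.
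\end{rk}

\end{document}
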